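\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\def\eq#1{(\ref{#1})}

\begin{document}

\title{The Thickness of a Static Slab without Plane Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A static plane symmetric slab of fluid with constant density $\rho_0$ is known to be thinner than $d_*=\sqrt{\pi/(24\rho_0)}$. We study static slabs with no spatial symmetry, with any barotropic equation of state such that $\rho\geq\rho_0$, and with no assumption on the exterior.

For periodic slabs we prove a sharp inequality: along some curve joining the two faces, a Sturm--Liouville operator built explicitly from the lapse function is non-negative. Equality holds if and only if the slab is plane symmetric and has constant density $\rho_0$. This singles out the whole known family of exact solutions.

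We also show that every slab, periodic or not, is thinner than $1.017\,d_*$, and that the bound $d_*$ itself holds if $p\leq0.839\,\rho_0$. The general bound is within $1.7\%$ of the best possible one, whereas the band inequality for scalar curvature gives $2d_*$.
\end{abstract}

\section{Introduction}

Much of what is known about strong static gravitational fields comes from exact solutions with a large isometry group. When such a solution shows an effect with no Newtonian analogue, one would like to know whether the effect is due to gravitation or to the symmetry.

The maximum thickness of a slab is an effect of this kind. The static plane symmetric solution with constant density $\rho_0$ was found by Taub \cite{taub} and studied further in \cite{NKH,gs2}. Gamboa Sarav\'{\i} \cite{gs} analyzed its matching to vacuum in detail. The non-singular slabs, which we call \emph{plane slabs}, have Rindler's vacuum on one side and Taub's on the other. There is one for each thickness in the range
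\beq
0<d<d_*=\sqrt{\frac{\pi}{24\rho_0}}\,.
\eeq
Later work includes that of Fulling, Bouas and Carter \cite{FBC}, and that of Kamenshchik and Vardanyan \cite{KV}, who allowed anisotropic pressures and general Kasner exteriors. In all these papers the metric depends on a single coordinate.

Without symmetry, bounds on the size of a body follow from the fact that the scalar curvature of space is $16\pi\rho$ \cite{SY,OM}. For a periodic slab with $\rho\geq\rho_0$, Gromov's band inequality \cite{gromov} gives $d\leq2d_*$, which is optimal if only the scalar curvature is used. One gets $d\leq d_*$ if one face is assumed to be mean convex \cite{lectures,rade}, but we shall see that the field equations do not force this. Band inequalities under spectral curvature bounds are given in \cite{HKKZ,CS}.

In this paper, we use the full static field equations and drop the symmetry. By a \emph{slab} we mean a perfect fluid solution
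\beq
ds^2=-N^2dt^2+h\,,
\eeq
where the lapse $N>0$ and the metric $h$ are smooth up to the boundary of a three-manifold $M$ of one of two kinds. Either $M=T^2\times[0,1]$, and the slab is \emph{periodic}, or $M=\mathbb R^2\times[0,1]$ and $h$ lies between two positive constant multiples of the Euclidean metric. The fluid has a continuous equation of state $\rho=\rho(p)\geq\rho_0>0$. The pressure is non-negative and vanishes on the two faces $S_\pm$, where we may then set $N=1$. The \emph{thickness} $d$ is the distance between the faces. Nothing is assumed about what lies outside.

A \emph{crossing curve} is a Lipschitz curve $\gamma:[0,l]\to M$, parameterized by arc length, which goes from $S_-$ to $S_+$ through the interior of $M$. We define
\beq\label{Omega}
\Omega(N)=24\pi\rho_0\left[1+\frac{3N^2\,(N^3+N^2+N-1)}{4(1-N)(1+N+N^2)^2}\right]
\eeq
and
\beq\label{lambda}
\lambda(\gamma)=\inf_\psi\frac{\int_\gamma\bigl(\dot\psi^2-\Omega(N)\,\psi^2\bigr)}{\int_\gamma\psi^2}\,,
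\qquad \lambda(M)=\sup_\gamma\lambda(\gamma)\,,
\eeq
where $\psi\neq0$ is Lipschitz with compact support in $(0,l)$. We prove the following.

\begin{itemize}
\item[(A)] \emph{Every periodic slab has a crossing curve with $\lambda(\gamma)\geq0$. In particular, $\lambda(M)\geq0$.}
\item[(B)] \emph{A periodic slab has $\lambda(M)=0$ if and only if it is the quotient of a plane slab of density $\rho_0$ by a lattice of translations.}
\item[(C)] \emph{Every slab, periodic or not, satisfies}
\beq\label{bound}
d<\sqrt{\frac{92}{89}}\;d_*<1.017\,\sqrt{\frac{\pi}{24\rho_0}}\,.
\eeq
\emph{If $p\leq0.839\,\rho_0$ everywhere, then $d\leq d_*$.}
\end{itemize}
The plane slabs show that the factor $\sqrt{92/89}$ cannot be lowered below $1$. We have not been able to decide whether it can be replaced by $1$.

Our tool is Gromov's method of weighted soap bubbles, or $\mu$-bubbles \cite{lectures,zhu1,CL}. For (B) we also use an approximation idea of Zhu \cite{zhu2}. The new step is to add to the stability inequality of the bubble a multiple of the Einstein equation for the normal pressure. With the weight $3-4N+N^4$ and a suitable multiplier, the result is an equality on every plane slab.

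In section \ref{field}, we write down the field equations, and in section \ref{ident} we derive the basic identity. In section \ref{plane}, we apply it to the plane slabs. We prove (A) in section \ref{ineq} and (B) in section \ref{rigid}. We prove (C) in sections \ref{thick} and \ref{nonper}. In section \ref{examples}, we construct slabs without plane symmetry.

We use the signature $(-+++)$ and set $G=c=1$. From now on the unit of length is chosen so that $8\pi\rho_0=3$. Thus $24\pi\rho_0=9$ and $d_*=\pi/3$. A prime denotes $d/dN$, and a dot denotes the derivative along a curve.

\section{The field equations}\label{field}

For a static perfect fluid, Einstein's equations read
\beq\label{einstein}
N\Ric=\nabla^2N+4\pi(\rho-p)N\,h\,,\qquad \Delta N=4\pi(\rho+3p)N\,,
\eeq
where all the operators refer to $h$. They imply $R=16\pi\rho$ and $dp=-(\rho+p)\,d\ln N$. After rescaling $t$, the last equation gives $-\ln N=\int_0^p d\tilde p/(\rho(\tilde p)+\tilde p)$. Since $\rho\geq\rho_0$, we get
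\beq\label{pN}
N\leq1\,,\qquad p\geq\rho_0\,\frac{1-N}{N}\,,
\eeq
with $N=1$ on the faces. As $\Delta N>0$, we have $N<1$ in the interior, and Hopf's lemma gives $\nabla N\neq0$ on the faces.

Now let $\Sigma\subset M$ be a surface with unit normal $\nu$. We denote its second fundamental form by $A=\nabla\nu$, its mean curvature by $H=\operatorname{tr}A$ and its Gauss curvature by $K$. We set $V=\nu(N)$, and define $\sigma\geq0$ by $|A|^2=H^2/2+2\sigma^2$. The Gauss equation and the splitting of the Laplacian are
\begin{align}
|A|^2+\Ric(\nu,\nu)&=8\pi\rho-K+\tfrac34H^2+\sigma^2\,,\label{gauss}\\
\nabla^2N(\nu,\nu)&=\Delta N-\Delta_\Sigma N-HV\,.\label{split}
\end{align}
Inserting them into the $(\nu,\nu)$ component of \eq{einstein}, we find
\beq\label{constraint}
\Delta_\Sigma N+HV+N\left(\tfrac14H^2-\sigma^2-K-8\pi p\right)=0\,.
\eeq
If $N$ is constant and $\sigma=0$ on $\Sigma$, the Codazzi equation gives $\Ric(\nu,e)=-e(H)/2$ for every tangent vector $e$. The mixed components of \eq{einstein} then reduce to
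\beq\label{codazzi}
\nabla_\Sigma\left(V+\tfrac12NH\right)=0\,.
\eeq

\section{An identity for surfaces inside the fluid}\label{ident}

For $0\leq N<1$, we set $v=1-N$, $J=1+N+N^2$ and
\begin{gather}
f=3-4N+N^4=v^2(3+2N+N^2)\,,\qquad s=\frac{3+2N+N^2}{4J}\,,\\
\alpha=-\frac{f'}{f}=\frac1{vs}\,,\qquad \beta=\frac{J'}{J}\,,\qquad m=\frac{J}{1-N^2}\,.
\end{gather}
Notice that $\frac12<s\leq\frac34$, $0<v\beta\leq1$ and $m\geq1$. These functions satisfy
\beq\label{relations}
4s+N\beta=3\,,\qquad \frac{s'}{s}+\alpha+\beta=\frac2v\,,\qquad 1-N\beta=\frac1m\,,
\eeq
the second relation being the logarithmic derivative of $s=f/(4v^2J)$. In the appendix we check that \eq{Omega} can be written as
\beq\label{Omega2}
\Omega=3+\frac{3}{2v}+3s\,(1+v\beta)\,.
\eeq

Let $\Sigma$ lie in the interior of $M$, and let $\chi$ be a smooth function near $\Sigma$. Suppose that, on $\Sigma$,
\beq\label{bubble}
H-\alpha V-\frac{\chi}{s}=0\,,\qquad\text{that is,}\qquad \chi=sH-\frac Vv\,.
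\eeq
Let $q$ be the derivative of $H-\alpha V-\chi/s$ when $\Sigma$ moves along $\nu$ with unit speed:
\beq
q=-|A|^2-\Ric(\nu,\nu)-\alpha\nabla^2N(\nu,\nu)-\alpha'V^2+\frac{s'\chi V}{s^2}-\frac{\nu(\chi)}{s}\,.
\eeq
We substitute \eq{gauss} and \eq{split}, and add $\beta$ times the left-hand side of \eq{constraint}. By \eq{bubble}, the terms quadratic in $H$ and $V$ are
\beq
-\frac{3-N\beta}{4}H^2+\Bigl(\alpha+\beta+\frac{s'}{s}\Bigr)HV-\Bigl(\alpha'+\frac{\alpha s'}{s}\Bigr)V^2 .
\eeq
By \eq{relations} and $(\alpha s)'=1/v^2$, they add up to $-sH^2+2HV/v-V^2/(sv^2)=-\chi^2/s$. The matter terms appear with a minus sign, and by \eq{Omega2} their sum is
\beq
8\pi\rho+4\pi\alpha N(\rho+3p)+8\pi\beta Np=\frac{\Omega}{s}+\mathcal E\,,
\eeq
where
\beq\label{excess}
\mathcal E=4\pi(2+N\alpha)(\rho-\rho_0)+4\pi(3\alpha+2\beta)(Np-\rho_0v)\,.
\eeq
We see from \eq{pN} that $\mathcal E\geq0$. Therefore,
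\beq\label{q}
q=\frac Km+(\alpha+\beta)\Delta_\Sigma N-(1+N\beta)\sigma^2-\mathcal E-\frac{\nu(\chi)+\chi^2+\Omega}{s}\,.
\eeq

Now, \eq{bubble} is the Euler--Lagrange equation of
\beq\label{action}
\mathcal A(E)=\int_{\partial E}f-\int_M(1_E-1_{E_0})\,\frac{f\chi}{s}\,.
\eeq
Here $E$ is a region with outer normal $\nu$, $\partial E$ is its boundary inside $M$, and $E_0$ is a reference region. If $\Sigma$ is a component of the boundary of a minimizer, the second variation gives
\beq
\int_\Sigma f\left(|\nabla_\Sigma\phi|^2+q\phi^2\right)\geq0
\eeq
for all compactly supported Lipschitz $\phi$. We take $\phi=\eta\sqrt{m/f}$, use \eq{q}, and integrate the term in $\Delta_\Sigma N$ by parts. With
\beq\label{tau}
a=\alpha+\beta\,,\qquad b=\frac12\Bigl(\alpha+\frac{m'}{m}\Bigr)\,,\qquad \tau=(ma)'-mb^2\,,
\eeq
we obtain
\beq\label{key}
\int_\Sigma\eta^2\,\mathcal W\leq\int_\Sigma\Bigl(K\eta^2+m|\nabla_\Sigma\eta|^2+2m(b-a)\,\eta\,\nabla_\Sigma\eta\cdot\nabla_\Sigma N\Bigr)\,,
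\eeq
where
\beq\label{W}
\mathcal W=\tau|\nabla_\Sigma N|^2+m(1+N\beta)\sigma^2+m\mathcal E+\frac ms\bigl(\nu(\chi)+\chi^2+\Omega\bigr)\,.
\eeq
In the appendix we show that $\tau\geq2/3$. Notice that $m$ has been chosen so that $K$ has a constant coefficient when $\eta=1$.

\section{The plane slab}\label{plane}

For a plane slab \cite{gs},
\beq
h=\cos^{4/3}(3z/2)\,(dx^2+dy^2)+dz^2\,,\qquad -d\leq z\leq0\,,
\eeq
$N$ depends only on $z$, and $Np=\rho_0v$. On the planes $z=\text{const}$ we have $K=\sigma=\mathcal E=\Delta_\Sigma N=0$. If we define $\chi(z)$ by \eq{bubble}, then $q=0$, and \eq{q} becomes $\chi_z+\chi^2+\Omega=0$. Hence
\beq
\Psi(z)=v\,\exp\int_0^z sH\,dz\,,
\eeq
for which $\Psi_z/\Psi=\chi$, solves $\Psi_{zz}+\Omega\Psi=0$. It is smooth, positive inside the slab, and zero on both faces. So $\lambda(\gamma)=0$ for a vertical segment.

Now let $\gamma$ be any crossing curve, starting at $z=-d$, and let $\zeta$ be the running maximum of $z$ along it. Almost everywhere we have $0\leq\dot\zeta\leq1$, and $\dot\zeta=0$ where $\zeta\neq z$. For $\psi=\Psi(\zeta)$, it follows that
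\beq
\int_\gamma\dot\psi^2\leq\int_{-d}^0\Psi_z^2\,dz=\int_{-d}^0\Omega\Psi^2\,dz\leq\int_\gamma\Omega\psi^2\,.
\eeq
Using $\max(\psi-\epsilon,0)$ in \eq{lambda} and letting $\epsilon\to0$, we get $\lambda(\gamma)\leq0$.

Therefore, $\lambda(M)=0$ for every plane slab and its periodic quotients, whatever the thickness.

\section{The inequality for periodic slabs}\label{ineq}

Let the slab be periodic, and let $\Phi\geq1$ be a smooth function on the interior of $M$. We call a crossing curve \emph{$\Phi$-stable} if $\int\dot\psi^2\geq\int\Phi\psi^2$ for all the test functions in \eq{lambda}. We suppose that there is no such curve, and construct first a function $\chi$ and then a surface $\Sigma$.

\subsection{The function $\chi$}\label{chi}

Set $F(x,\theta)=\cos^2\theta+\Phi(x)\sin^2\theta\geq1$. For small $\epsilon>0$, let $M^\epsilon$ be the set of points at distance at least $\epsilon$ from $\partial M$, and let $S^\epsilon_\pm$ be its faces. Along each unit speed curve in $M^\epsilon$ that starts on $S_-^\epsilon$, we solve Pr\"ufer's equation
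\beq\label{prufer}
\dot\theta=(1-\epsilon)F(\gamma,\theta)\,,\qquad\theta(0)=-\epsilon\,.
\eeq
We claim that, for all small $\epsilon$, the final value exceeds $\pi+\epsilon$ whenever the curve ends on $S_+^\epsilon$.

Otherwise, there are curves violating this for a sequence $\epsilon\to0$. Their lengths are bounded, since $F\geq1$. A subsequence converges to a curve of speed at most one from $S_-$ to $S_+$, and we take a subarc which joins the faces through the interior. On the open subarc, a subsequence of the solutions of \eq{prufer} converges locally uniformly to a solution of $\dot\theta=F$ with values in $[0,\pi]$. Being strictly increasing, it takes values in $(0,\pi)$. Then $w=\cot\theta$ satisfies $\dot w+w^2+\Phi=0$, and so
\beq
\int(\dot\psi^2-\Phi\psi^2)=\int(\dot\psi-w\psi)^2\geq0\,.
\eeq
Reparameterizing by arc length does not decrease $\int\dot\psi^2$ and does not increase $\int\Phi\psi^2$. The subarc is thus a $\Phi$-stable crossing curve, which is a contradiction.

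Now let $\theta(x)$ be the infimum of the final values of \eq{prufer} over the curves ending at $x\in M^\epsilon$. By prolonging almost optimal curves with short segments, we see that $\theta$ is Lipschitz and that $|\nabla\theta|\leq(1-\epsilon)F(x,\theta)$ almost everywhere. Moreover, $\theta=-\epsilon$ on $S_-^\epsilon$, $\theta\geq\pi+\epsilon$ on $S^\epsilon_+$, and $\theta\geq-\epsilon+(1-\epsilon)\dist(\cdot,S_-^\epsilon)$.

We replace $\theta$ by its minimum with $\pi+\epsilon-\frac12\min\{1,\dist(\cdot,S_+^\epsilon)\}$, which preserves the gradient bound. We then mollify it and add a small constant, changing it by less than $\epsilon$ in all. This gives a smooth $\theta$ with $|\nabla\theta|<F(x,\theta)$, negative on $S_-^\epsilon$, greater than $\pi$ on $S_+^\epsilon$, and having $0$ and $\pi$ as regular values.

Therefore, on the region $0<\theta<\pi$, the function $\chi=\cot\theta$ satisfies
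\beq\label{gradchi}
|\nabla\chi|<\chi^2+\Phi\,.
\eeq
It tends to $+\infty$ at $\theta=0$ and to $-\infty$ at $\theta=\pi$. Notice that on any compact subset of the interior of $M$, $\theta$ stays away from $0$ and $\pi$ for small $\epsilon$, by an amount independent of $\epsilon$ and $\Phi$.

\subsection{The surface $\Sigma$}

We use the following existence theorem (\cite{zhu1}, Proposition 2.1, and \cite{CL}, section 3). Consider a compact three-manifold whose boundary components are divided into two non-empty groups. Let the weight $f$ be smooth and positive, and let $\chi/s$ be smooth in the interior and tend to $+\infty$ on the first group and to $-\infty$ on the second. Then \eq{action} has a minimizer $E$ which contains a neighborhood of the first group, avoids a neighborhood of the second, and has smooth boundary.

We apply it to $\{0\leq\theta\leq\pi\}$. The surface $\partial E$ is homologous to $S_-$, so it has a component $\Sigma$ which is not null-homologous. Since $\pi_2(M)=0$, this closed orientable surface is not a sphere, and $\int_\Sigma K\leq0$. Taking $\eta=1$ in \eq{key}, we get
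\beq\label{Wneg}
\int_\Sigma\mathcal W\leq0\,.
\eeq

If $\Phi=\Omega$, then \eq{W} and \eq{gradchi} give $\mathcal W>0$, which contradicts \eq{Wneg}. Therefore, an $\Omega$-stable crossing curve exists, and (A) is proved.

\section{The case of equality and the recovery of the plane symmetry}\label{rigid}

One half of (B) was proved in section \ref{plane}. We now suppose that $\lambda(M)=0$.

\subsection{Raising the potential}

Let $B\geq0$ be a smooth function, with compact support in the interior of $M$, which is positive somewhere on every crossing curve. We claim that no crossing curve is $(\Omega+\delta B)$-stable if $\delta>0$.

Suppose that $\gamma$ is. Then $Q(\psi)=\int(\dot\psi^2-\Omega\psi^2)\geq\delta\int B\psi^2$. Since $Q\geq0$, Sturm's theory provides a positive solution of $\ddot\varphi+\Omega\varphi=0$ on $(0,l)$. It is concave, hence bounded. Writing $\psi=\varphi u$, we have $Q=\int\varphi^2\dot u^2$.

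Fix a compact interval on which $B>0$. It contains a point $r_0$ with $u(r_0)^2\leq CQ$, where $C$ denotes constants independent of $\psi$. By concavity, $\varphi\geq\min\{\varphi(r_0),\varphi(r)\}\geq\varphi(r)/C$ between $r_0$ and any point $r$. So
\beq
|\psi(r)|\leq\varphi(r)|u(r_0)|+C\int\varphi|\dot u|\leq C\sqrt Q\,.
\eeq
This gives $\lambda(\gamma)>0$, contrary to $\lambda(M)=0$.

\subsection{The level surfaces of $N$}\label{levels}

Let $U$ be an open interior region foliated by tori which separate the faces, on each of which $N$ is constant and $\nabla N\neq0$. Choose $B$ supported between two of these tori and positive on a third one between them.

For $\Phi=\Omega+\delta B$ and small $\epsilon<\delta$, section \ref{ineq} provides $\chi_\delta$, $E_\delta$ and $\Sigma_\delta$. Set $Y=\chi_\delta^2+\Phi$. By \eq{gradchi},
\beq
\nu(\chi_\delta)+Y\geq\frac{Y^2-\nu(\chi_\delta)^2}{2Y}>\frac{|\nabla_\Sigma\chi_\delta|^2}{2Y}\,,
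\eeq
and so \eq{Wneg} yields
\beq\label{small}
\int_{\Sigma_\delta}\Bigl(\tfrac23|\nabla_\Sigma N|^2+\sigma^2+\mathcal E+\frac{|\nabla_\Sigma\chi_\delta|^2}{2Y}\Bigr)<\delta\int_{\Sigma_\delta}\frac msB\,.
\eeq
In particular, $\Sigma_\delta$ contains a point $x_\delta$ of the support of $B$.

Let $\delta\to0$. By the last remark of section \ref{chi} and by \eq{gradchi}, $\chi_\delta$ and its gradient are uniformly bounded on compact interior sets. On such sets the $E_\delta$ are therefore almost minimizers of perimeter for the metric $fh$, with uniform constants. We use the compactness and regularity theory of almost minimizers \cite{maggi}. In three dimensions it says that their boundaries have locally bounded area, and that a subsequence converges locally in $C^{1,\kappa}$ for some $\kappa>0$, with multiplicity one, to a properly embedded surface. By \eq{bubble} and Schauder's estimates, the convergence holds in $C^2$. We may also assume that $x_\delta\to x$ and that $\chi_\delta\to\chi$ locally uniformly.

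Let $\Sigma$ be the component of the limit surface through $x$. Each compact connected piece of $\Sigma$ is a limit of pieces of $\Sigma_\delta$, and the right-hand side of \eq{small} tends to zero. Hence $N$ and $\chi$ are constant on $\Sigma$, and $\sigma=\mathcal E=0$ there. As $N$ is constant on it and $x\in U$, the surface $\Sigma$ is one of the tori of the foliation.

By \eq{bubble} and \eq{codazzi}, both $sH-V/v$ and $V+NH/2$ are constant on $\Sigma$. So $H$ and $V$ are constant. From $\mathcal E=0$ we get $\rho=\rho_0$ and $Np=\rho_0v$. Then \eq{constraint} shows that $K$ is constant, and so $K=0$.

Since the support of $B$ can be as thin as we wish, these properties hold on a dense set of the tori, and by continuity on all of them. The tori are thus equidistant, flat and umbilic, with constant mean curvature. Therefore, in $U$ the solution is plane symmetric and has density $\rho_0$.

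\subsection{From one face to the other}

Since $\nabla N\neq0$ on $S_-$, the preceding result applies to a collar of $S_-$. Let $z$ be the distance to $S_-$. Let $z_1\leq d$ be the largest number such that, for $z<z_1$, the normal geodesics from $S_-$ define coordinates in which the solution is plane symmetric with density $\rho_0$. As $M$ is compact, $V/N$ and $p$ are bounded, and \eq{constraint} bounds $H$. So the surface $z=z_1$ is still an immersed flat umbilic torus, with constant $N$, $V$ and $H$.

Suppose that it lies in the interior. We first show that it is embedded. At a double point the two sheets must have opposite normals, for otherwise the regions just below them would overlap. This forces $V=0$, and then $\nabla^2N(\nu,\nu)=\Delta N>0$. The critical points of $N$ near that point thus lie on a single smooth surface, so the two sheets coincide and $H=-H$. But \eq{constraint} gives $H^2=32\pi p>0$, a contradiction.

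On this embedded torus, either $V\neq0$, or $V=0$ and $\nabla^2N(\nu,\nu)>0$. In both cases, regular level tori of $N$ foliate a collar just above it. By section \ref{levels} the symmetry extends beyond $z_1$, contrary to the definition of $z_1$.

Hence the surface $z=z_1$ is $S_+$, and the whole slab is plane symmetric with density $\rho_0$. Its pressure is bounded, positive inside and zero on both faces. These are exactly the plane slabs of \cite{gs}, and (B) is proved.

\section{The maximum thickness}\label{thick}

Let $\Omega_0$ be the minimum of $\Omega$ on the interval $[\inf_MN,1)$. For a periodic slab, the curve given by (A) has length $l\geq d$, and $0\leq\lambda(\gamma)\leq\pi^2/l^2-\Omega_0$. Therefore,
\beq\label{dOmega}
d\leq\frac{\pi}{\sqrt{\Omega_0}}=\frac{3}{\sqrt{\Omega_0}}\;d_*\,.
\eeq
In the appendix we show that $\Omega>9\cdot\frac{89}{92}$ on $[0,1)$, and \eq{bound} follows.

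We also show there that $\Omega$ increases from the value $9$ on $[N_1,1)$, where $N_1=0.5436\dots$ is the root of $N+N^2+N^3=1$. If $p\leq p_m$ everywhere, \eq{pN} gives $N\geq\rho_0/(\rho_0+p_m)$. So, for $p_m/\rho_0\leq1/N_1-1=0.8392\dots$, we get
\beq
d\leq\pi\left[\Omega\Bigl(\frac{\rho_0}{\rho_0+p_m}\Bigr)\right]^{-1/2}\leq d_*\,.
\eeq
Thus (C) follows from \eq{dOmega}, which remains to be proved for non-periodic slabs.

\section{Non-periodic slabs}\label{nonper}

Let $M=\mathbb R^2\times[0,1]$. We assume no bound on the curvature or on the pressure. Suppose that \eq{dOmega} fails, and choose $k$ with $\pi/d<k<\sqrt{\Omega_0}$.

We first replace $N$ by $(1-\epsilon)N$, which leaves \eq{einstein} unchanged. Now $v\geq\epsilon$, so all the functions of $N$ in section \ref{ident} are bounded, and $f$ is bounded away from zero. Instead of \eq{pN} we have $Np-\rho_0v\geq-\epsilon\rho_0$. By \eq{excess} and \eq{Omega2},
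\beq\label{Eeps}
s\,\mathcal E\geq-\frac{3\epsilon}{2v}(3+2sv\beta)\geq-5\epsilon\,\Omega\,.
\eeq
We fix $\epsilon>0$ so small that $(1-5\epsilon)\Omega\geq k^2+\epsilon$ on $M$.

Since $kd>\pi$, smoothing an affine function of the distance to $S_-$ gives a function $\theta$ with $|\nabla\theta|\leq k$, such that $\theta<-c_0$ on $S_-$ and $\theta>\pi+c_0$ on $S_+$, for some $c_0>0$. Let $Z_L$ be the cylinder $x^2+y^2\leq L^2$. Below, $c$ and $C$ are positive constants independent of the large number $L$. By the coarea formula and Sard's theorem, we can add to $\theta$ a constant in $(-c_0,c_0)$ so that $0$, $\pi/2$ and $\pi$ are regular values and $\{\theta=\pi/2\}\cap Z_{4L}$ has area at most $CL^2$.

We set $\chi=k\cot\theta$ where $0<\theta<\pi$, so that $|\nabla\chi|\leq\chi^2+k^2$. We take $E_0=\{\theta<\pi/2\}$ and minimize \eq{action}, with the integrals restricted to $Z_{4L}$, among the sets which differ from $E_0$ only in a compact subset of $Z_{3L}\cap\{0<\theta<\pi\}$.

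A minimizer exists by the same barrier argument as in \cite{zhu1,CL}. Indeed, $\operatorname{div}(f\nabla\theta/|\nabla\theta|)$ is bounded in $Z_{3L}$ near $\theta=0$ and $\theta=\pi$, while $\chi$ diverges there. By the divergence theorem, for some small $\theta_0$, adding $\{\theta<\theta_0\}$ to a competitor and removing $\{\theta>\pi-\theta_0\}$ does not increase $\mathcal A$. The direct method then applies, and $\partial E$ is smooth in the interior of $Z_{3L}$.

With our choice of $E_0$, the volume term makes a non-negative contribution to \eq{action}. Hence $\mathcal A(E)\leq\mathcal A(E_0)$ shows that $\partial E\cap Z_{3L}$ has area at most $CL^2$. In \eq{key}, we absorb the last term by means of $\tau\geq2/3$, and use \eq{Eeps}. This gives
\beq\label{cut}
\epsilon\int_{\partial E}\eta^2\leq\int_{\partial E}\left(K\eta^2+C|\nabla_\Sigma\eta|^2\right)
\eeq
for all Lipschitz $\eta$ supported in the interior of $Z_{3L}$.

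Choose $L'\in[L,2L]$ such that $\partial E$ is transverse to the wall of $Z_{L'}$. A generic vertical segment meets $\partial E$ an odd number of times. So some component of $\partial E\cap Z_{L'}$ projects with odd degree onto the disk of radius $L'$, and has area at least $cL^2$. After cutting this component along arcs, we find in it a smooth closed disk $D$ with at least half of its area.

Let $D_r$ be the set of points of $\partial E$ within intrinsic distance $r$ of $D$. For $r\leq T=cL$, with $c$ small, it is compact and lies in the interior of $Z_{3L}$. It is connected and has non-empty boundary, so its Euler characteristic $e(D_r)$ is at most one for almost every $r$. The length $\ell(r)$ of its boundary obeys the inequality of Fiala, Hartman, Shiohama and Tanaka (\cite{fiala}; see also section 2 of \cite{BC}):
\beq
\frac{d\ell}{dr}\leq2\pi\,e(D_r)-\int_{D_r}K\,,
\eeq
in the sense of distributions. We take $\eta=1$ on $D$, $\eta=\cos(\pi r/2T)$ at distance $r\leq T$ from $D$, and $\eta=0$ elsewhere. The function $w(r)=\cos^2(\pi r/2T)$ decreases, and its derivative vanishes at $0$ and $T$. Hence
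\beq
\int K\eta^2=-\int_0^Tw_r\Bigl(\int_{D_r}K\Bigr)dr\leq2\pi-\int_0^Tw_{rr}\,\ell\,dr\leq2\pi+\frac{CL^2}{T^2}\,.
\eeq
Likewise, $\int|\nabla_\Sigma\eta|^2\leq CL^2/T^2$. Thus \eq{cut} gives $\epsilon cL^2\leq C$, which is false for large $L$.

Therefore, \eq{dOmega} holds for all slabs, and (C) is proved.

\section{Slabs with curved faces}\label{examples}

Finally, we check that there are periodic slabs without plane symmetry, with thickness arbitrarily close to any given $d_0\in(0,d_*)$.

Take $\rho=\rho_0$ and $p=\rho_0v/N$. Let $g>0$ be the value of $V$ on the face $z=0$ of the plane slab of thickness $d_0$, and let $u(x,y)$ be a non-constant trigonometric polynomial. On the torus $z=0$ we prescribe the metric $e^{2\epsilon u}(dx^2+dy^2)$, with curvature $K$, together with
\beq\label{data}
N=1\,,\qquad\sigma=0\,,\qquad V=\sqrt{g^2-K}\,,\qquad H=2(g-V)\,.
\eeq
These data satisfy the constraints \eq{constraint} and \eq{codazzi}. For $\epsilon=0$ they are those of the plane slab.

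In Gaussian coordinates, the remaining equations \eq{einstein} form a Cauchy--Kovalevskaya system in $z$, and the Bianchi identities preserve the constraints. The interval of existence depends only on bounds for the data on complex polydisks of unit radius. So, near the plane solution, a fixed number of steps takes us slightly beyond $z=-d_0$, each step reducing the width of the complex strip in $(x,y)$ by a fixed amount. On any fixed strip, the data \eq{data} are holomorphic for small $\epsilon$ and tend to the plane ones. Thus, for small $\epsilon$, the solution exists on this whole interval and depends analytically on $\epsilon$.

Since $N_z\neq0$ on both faces of the plane slab, the perturbed lapse returns to the value $1$ on a torus close to $z=-d_0$, and $N<1$ in between. We get a periodic slab whose upper face is not flat.

Notice that, on that face, $H$ has the sign of $K$, and so takes both signs. On the lower face the outward mean curvature is negative, as it is for the plane slab. Hence neither face is mean convex.

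\section{Concluding remarks}

We have shown that the maximum thickness found for the plane slab survives, to within $1.7\%$, when the symmetry and the constancy of the density are given up. No external field can sustain a thicker static layer of barotropic fluid with $\rho\geq\rho_0$ and $p\geq0$.

For periodic slabs the bound comes from the inequality $\lambda(M)\geq0$. This inequality is sharp, and its equality cases are precisely the plane slabs, from the Newtonian limit up to the limit of infinite pressure.

The only loss occurs when $\Omega$ is replaced by its minimum, because $\Omega$ falls slightly below $24\pi\rho_0$ for $0<N<N_1$. The supremum of $d/d_*$ over all slabs therefore lies between $1$ and $1.017$, and its exact value remains open. A slab thicker than $d_*$, if there is one, must contain pressures above $0.839\,\rho_0$.

\section*{Appendix: Some properties of $\tau(N)$ and $\Omega(N)$}

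Set $\xi=2N/(1-N^2)$, so that $m'/m=\beta+\xi$. From \eq{relations} we have $\alpha'=\alpha(\alpha+\beta-1/v)$, and also $\beta'=2/J-\beta^2$. Then \eq{tau} gives
\begin{align}
\frac\tau m&=\alpha'+\beta'+(\alpha+\beta)(\beta+\xi)-\frac14(\alpha+\beta+\xi)^2\nonumber\\
&=\frac2J+\alpha\Bigl(\frac{3\alpha}4-\frac1v\Bigr)+\frac{\beta(6\alpha-\beta)}4+\frac{\xi(2\alpha+2\beta-\xi)}4\,.
\end{align}
Since $\alpha\geq4/(3v)$ and $0\leq\beta,\xi\leq1/v$, every term is non-negative. Hence $\tau\geq2m/J\geq2/3$.

Next, we have $1+v\beta=(2+2N-N^2)/J$. So the right-hand side of \eq{Omega2} equals
\beq
3+\frac3{2v}+\frac{3(6+10N+3N^2-N^4)}{4J^2}
=3+\frac{3(8+8N-N^2+N^3+N^4+N^5)}{4vJ^2}\,.
\eeq
Using $vJ^2=1+N+N^2-N^3-N^4-N^5$, this becomes
\beq\label{Omega3}
\Omega=9+\frac{27}{4}\Bigl(\frac NJ\Bigr)^2\,\frac{N+N^2+N^3-1}{v}\,,
\eeq
which is \eq{Omega}. On $[N_1,1)$ the factors $N/J$, $N+N^2+N^3-1$ and $1/v$ are non-negative and increasing. So $\Omega$ increases there from $9$ to $\infty$.

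Finally, we see from \eq{Omega3} that $\Omega>9\cdot\frac{89}{92}$ is equivalent to
\beq
vJ^2>23N^2(1-N-N^2-N^3)\,.
\eeq
This is clear for $N=0$. For $N>0$, dividing by $N^2$ turns it into
\beq
X(N):=\frac1{N^2}+\frac1N+22\,(N+N^2+N^3)>22\,.
\eeq
The function $X$ is convex, and
\begin{gather}
X'(\tfrac13)=-19\,,\qquad X'(\tfrac38)=\frac{1529}{32}-\frac{1216}{27}\in(0,3)\,,\\
X(\tfrac38)=\frac{88}9+\frac{3201}{256}>22.2\,.
\end{gather}
Its minimum is therefore attained in $[\frac13,\frac38]$, and it exceeds $22.2-\frac3{24}>22$.

\end{document}
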